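# The cost of model checking hyperproperties, for every system and every quantifier prefix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarkson et al. proved that HyperLTL and HyperCTL\* model checking is decidable, at a cost of one exponential per quantifier alternation. We sharpen this theorem in both of its parameters. First, we classify all finite systems. Over each one, HyperCTL\* model checking is in P, PSPACE-complete, EXPSPACE-complete or TOWER-complete, and it is non-elementary exactly when the system has uncountably many traces. Second, for every alternating HyperLTL quantifier prefix, we determine the space needed in terms of the number of states, up to a constant factor at the top of the tower. These space lower bounds are unconditional.

## 1. Known and new results

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. Throughout, $n$ is the number of states of a Kripke structure $K$.

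### Previous work

The main theorem of Clarkson et al. [1] bounds HyperCTL\* model checking by a tower of exponentials whose height grows with the alternation depth. The best bounds we know of are as follows.

- HyperLTL model checking with $k$ alternations is $k$-EXPSPACE-complete [1, 2, 3]. For $k\ge1$ it is $(k-1)$-EXPSPACE-complete in the size of the system [3]. Here 0-EXPSPACE means PSPACE. These results leave the polynomial at the top of the tower undetermined.
- Bozzelli, Maubert and Pinchinat [4] give such completeness results for an extension of HyperCTL\*, using a refined alternation measure.
- Mascle and Zimmermann [5] prove TOWER-completeness over one particular fixed structure.
- Bonakdarpour and Finkbeiner [6] prove that HyperLTL model checking is PSPACE-complete on acyclic structures. For LTL, Kuhtz and Finkbeiner [7] study the effect of the system's cycle structure.

### New results

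Write $K/{\sim}$ for the bisimulation quotient of $K$. "Countable" includes finite.

**Theorem A (every system).** *Model checking over a fixed finite Kripke structure $K$ has the following complexity.*

| Class | Condition | HyperLTL | HyperCTL\* |
|---|---|---|---|
| 1 | one trace | in P | in P |
| 2 | at least two traces; $K/{\sim}$ has countably many paths | PSPACE-complete | PSPACE-complete |
| 3 | countably many traces; $K/{\sim}$ has uncountably many paths | PSPACE-complete | EXPSPACE-complete |
| 4 | uncountably many traces | TOWER-complete | TOWER-complete |

*The upper bounds also hold when $K$ ranges over the class as part of the input. For every $K$ in class 4, HyperLTL with $k$ alternations is $k$-EXPSPACE-complete. The class of $K$ is computable in polynomial time.*

So the tower in [1] collapses to at most one exponential on every system with countably many traces, and it collapses on no other system. Classes 1 and 2 already strictly contain the acyclic structures of [6]. An example in class 3 has two $a$-labelled states joined by all four edges, with one further edge from one of them to a $b$-labelled sink.

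Call a quantifier-free formula *weak* if it is a Boolean combination of safety formulas.

**Theorem B (every prefix).** *Let $Q$ be a quantifier prefix with $k\ge1$ alternations whose innermost block has $r$ quantifiers.*

1. *Every fixed HyperLTL sentence with prefix $Q$ can be checked in nondeterministic space $\exp_{k-1}(O(n^r\log n))$.*
2. *Some sentence $\varphi$ with prefix $Q$ requires nondeterministic space $\exp_{k-1}(\Omega(n^r\log n))$.*
3. *For sentences with weak bodies, both statements hold with $n^r$ in place of $n^r\log n$.*

Part 2 means the following. For every nondeterministic Turing machine accepting $\{K:K\models\varphi\}$, there is $\varepsilon>0$ such that, for all large $n$, some model with at most $n$ states is accepted only by computations using space at least $\exp_{k-1}(\varepsilon n^r\log n)$.

Thus no algorithm avoids the cost of $r$-fold self-composition or the logarithmic factor of Büchi complementation, at any height of the tower.

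**Corollary C.** *Over a suitable fixed alphabet, inclusion of $n$-state Büchi automata has nondeterministic space complexity $\Theta(n\log n)$.*

The bounds of Michel and Yan [8] concern the size of complement automata. Corollary C applies to all algorithms.

## 2. Conventions

A Kripke structure is a finite directed graph with an initial state, in which each state has a successor and is labelled by a set of propositions. Its traces are the label sequences of infinite paths from the initial state. SCC means strongly connected component.

HyperCTL\* formulas are built from atoms $a_\pi$, for propositions $a$ of the structure, using $\neg,\vee,\mathsf X,\mathsf U$ and $\exists\pi$. Temporal operators advance all paths together. As in [1], $\exists\pi$ ranges over paths from the current state of the most recently quantified path, or from the initial state if there is none. Sentences are Boolean combinations of closed formulas that begin with a quantifier. HyperLTL is the prenex fragment.

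Both logics are invariant under bisimulation [4], and $K/{\sim}$ is computable in polynomial time. We freely use the translation of LTL into Büchi automata of exponential size, and the theorems of Savitch, Cook–Levin and Immerman–Szelepcsényi.

## 3. Proof of Theorem A

Assume that all states are reachable. We will use the following fact.

> (†) If all paths from $s$ have the same trace, then any two states reachable from $s$ in the same number of steps are bisimilar.

Indeed, these pairs form a bisimulation. In particular, structures in class 3 have at least two traces.

### 3.1 Forks

A *fork* is a pair of cycles, not necessarily simple, that start at the same state and have the same length but different label words. A path is *tame* if, for each state, the times at which it is visited form a union of at most $n(n+1)^2$ arithmetic progressions, finite or infinite, with differences at most $n$.

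**Lemma 1.** *$K$ has countably many traces iff it has no fork. If it has no fork, then:*

- *(a) two equally long paths that start in the same state and stay in its SCC have the same labels, and these labels have period $n!$;*
- *(b) every trace is the trace of a tame path.*

*Proof.* A fork with label words $v_0,v_1$ gives an uncountable set $u\{v_0,v_1\}^\omega$ of traces. Suppose now that there is no fork.

(a) Two paths with different labels could be extended to cycles, and suitable powers of these cycles would form a fork. For the period, compare with a repeated simple cycle.

(b) Split a path into at most $n$ segments, each inside one SCC. By (a), the infinite last segment can be replaced by a repeated simple cycle. Also by (a), each finite segment can be replaced by any path with the same endpoints and length.

In a finite segment, mark the last position and the first occurrence of each state. While there are $n+1$ consecutive unmarked positions, delete a simple cycle among them. At most $n^2+n+1$ positions remain, and they include every state originally visited. For each $d\le n$, choose one deleted cycle of length $d$, if there is one. Reinsert it consecutively as many times as cycles of length $d$ were deleted.

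The result has the original endpoints and length. It consists of at most $(n+1)^2$ pieces, each a single position or a power of a simple cycle. This proves (b). Finally, there are only countably many tame paths. ∎

Applying Lemma 1 with each state labelled by its own name gives the corresponding statements about paths.

A fork is a cycle in $K\times K$ through a diagonal pair and a differently labelled pair. There is only one trace iff no differently labelled pair is reachable in $K\times K$. So the class of $K$ is computable in polynomial time.

### 3.2 The P and PSPACE bounds

In class 1, delete all quantifiers and evaluate the resulting LTL formula on a lasso of $K$. This takes polynomial time.

Suppose two traces differ on a proposition $a$ at time $t$. Represent each variable of a quantified Boolean formula by $\mathsf X^t a_\pi$, with its own trace variable $\pi$. This proves PSPACE-hardness in classes 2 and 3.

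**Lemma 2.** *Model checking is in PSPACE for HyperLTL on structures with countably many traces, and for HyperCTL\* on structures with countably many paths.*

*Proof.* We translate into first-order logic over $(\mathbb N,<,\equiv_1,\dots,\equiv_n)$, where $\equiv_d$ is congruence modulo $d$.

Describe a tame path by a tuple $\bar x$ of polynomially many numbers. For each progression, it gives the start, a strict upper bound (0 for none) and the difference (0 for an empty progression). A polynomial-size formula $\mathrm{In}_s(\bar x,t)$ says that $t$ lies in a progression for state $s$. Another says that $\bar x$ describes an initial path: each time has exactly one state, time 0 has the initial state, and consecutive states are joined by edges.

Translate temporal operators by quantifiers over time, and path quantifiers by quantifiers over such tuples. For HyperLTL this is correct by Lemma 1(b). In the HyperCTL\* case every path is tame, and we additionally require the new path to be in the same state as the previously quantified path at the current time.

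Now write every number as $n!\,u+v$ with $0\le v<n!$, and represent $v$ by polynomially many Boolean variables. Order becomes lexicographic order, and congruences depend only on $v$. Polynomial-time conditions on these bits have polynomial-size quantified Boolean definitions. A Boolean variable can in turn be represented by whether a number is zero. This is a polynomial-time reduction to the first-order theory of $(\mathbb N,<)$, which is in PSPACE [9]. ∎

For class 2, apply the lemma to $K/{\sim}$.

### 3.3 HyperCTL\* is in EXPSPACE when there is no fork

Fix a sentence $\varphi$ and a subformula $\theta=\exists\pi.\psi$. The truth of $\theta$ depends only on the state $s$ where $\pi$ starts and on the word $x$ of tuples of future labels of the enclosing paths. We write $(s,x)\models\theta$, and allow $x$ to be an arbitrary word.

Call the maximal quantified subformulas of $\psi$ the *children* of $\theta$. Treating them as atoms, translate $\psi$ into a Büchi automaton $A_\psi$. Then $(s,x)\models\theta$ iff there is a *witness*: a path $s_0s_1\cdots$ from $s$, with trace $y$, together with an accepting run of $A_\psi$. At time $t$ the run reads $x_t$, $y_t$ and the truth values of the children at $(s_t,(x,y)[t,\infty))$.

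Choose $N=n\cdot2^{O(|\varphi|)}$ bounding the number of states of every product $K\times A_\psi$. Let $P=n!$, and call a word of length $P$ a *block*. Put $M_0=T_0=1$ and
$$W_q=N^2N!\,M_q+T_q,\qquad M_{q+1}=N!\,M_q,\qquad T_{q+1}=nW_q .$$
For $q\le|\varphi|$, these numbers have exponentially many bits.

**Lemma 3.** *Let $\theta$ have quantifier depth at most $q$, let $c$ be a block, and let $a\ge T_q$. A witness for $(s,uc^az)$ yields witnesses for both $(s,uc^{a+M_q}z)$ and $(s,uc^{a-M_q}z)$, with the path unchanged on the suffix $z$. Consequently, for $a\ge T_q$, the truth of $\theta$ at $(s,uc^az)$ depends on $a$ only through $a\bmod M_q$.*

*Proof.* The case $q=0$ is vacuous. We pass from $q$ to $q+1$.

The witness changes SCC at most $n-1$ times. So it stays in one SCC during some $W_q$ consecutive copies of $c$. By Lemma 1(a), $(x,y)$ has the form $\hat u\,\hat c^{\,W_q}\hat z$, with the blocks $\hat c$ covering these copies.

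Leave the last $T_q$ of these blocks alone. Divide the others into $N\cdot N!$ windows of $NM_q$ blocks each. In each window, consider the $N+1$ boundaries spaced $M_q$ blocks apart. Two of them carry the same state of $K\times A_\psi$. This gives a loop of $jM_q$ blocks with $1\le j\le N$.

Some $j$ occurs in at least $N!$ windows. Duplicate, or delete, $N!/j$ of those loops. The number of blocks changes by exactly $M_{q+1}$.

Every new position is a copy of an old position with the same state of $K$. The suffixes of $(x,y)$ at these two positions are either equal or of the forms $u'\hat c^{\,b}\hat z$ and $u'\hat c^{\,b'}\hat z$, where $b,b'\ge T_q$ and $b\equiv b'\pmod{M_q}$. By induction, the children have the same truth values at both positions. So the modified run is valid, and it is still accepting. ∎

Let $T=T_{|\varphi|}$. Say that $x$ is *settled at $H$* if $x[H,\infty)$ has period $P$. For such an $x$, a witness that enters its last SCC as early as possible does so before time $H'=H+PT$. Otherwise we could apply Lemma 3 to the $T$ blocks starting at $H$ and delete some of them. This would leave $x$ unchanged and make the entry earlier.

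By Lemma 1(a), the trace of such a witness is determined by its at most $n$ SCC entry times, all below $H'$, and its entry states. Call a list of at most $n$ increasing times below $H'$, starting at 0 and each paired with a state, a *description*. It denotes the word that, from each listed time, follows the labels of a fixed simple cycle through the listed state. If there is no such cycle, it repeats the label of that state. Descriptions have exponential size and denote words settled at $H'$.

To decide $(s,x)\models\theta$, enumerate all descriptions $y$. For each, consider the graph of triples $(t,s',p)$, where $t<H'+P$, the state $s'$ has label $y_t$, and $p$ is a state of $A_\psi$. Edges advance time, $K$ and $A_\psi$, with time $H'+P$ identified with $H'$. A witness with trace $y$ exists iff this graph has an accepting lasso from some $(0,s,p)$ with $p$ initial.

Vertices have exponential size, so Savitch's algorithm decides this in exponential space. Edges are computed by recursive calls for the children. Their arguments are suffixes of $(x,y)$, which are settled at $H'$ and are stored as descriptions with offsets. The recursion starts with $H=0$ and has depth at most $|\varphi|$, so the total space is exponential. ∎

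### 3.4 A synchronizing code, and class 4

Let $v_0\ne v_1$ be words of the same length $d$, and let $h\ge1$. Put $z=v_0^{h+3}v_1$. The *codeword* for $(a_1,\dots,a_h)\in\{0,1\}^h$ is $z\,v_{a_1}\cdots v_{a_h}$. Its length is $\Lambda=(2h+4)d$.

**Lemma 4.** *In an infinite concatenation of codewords, $z$ occurs exactly at the multiples of $\Lambda$.*

*Proof.* Call $t\ge d$ a *break* if the letters at $t$ and $t-d$ differ. Let $f\ge(h+3)d$ be the first break of $z$. An occurrence of $z$ at $i$ gives a break at $i+f$ and none in $[i+d,i+f)$.

Hence every break of the concatenation lies in an interval $[j\Lambda+f,(j+1)\Lambda+d)$. This interval starts with a break and has length at most $(h+2)d\le f-d$. If $z$ occurs at $i$ and $i+f$ lies in this interval, then $i=j\Lambda$. Otherwise the break $j\Lambda+f$ would lie in $[i+d,i+f)$. ∎

Identify a finite word with the LTL formula saying that it occurs now. By Lemma 4, the concatenations of codewords are defined by
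$$\mathrm{code}\;=\;z\wedge\mathsf G\Big(z\to \mathsf X^\Lambda z\wedge\bigwedge_{i=1}^h\mathsf X^{|z|+(i-1)d}(v_0\vee v_1)\Big).$$
For an LTL formula $\alpha$ over $p_1,\dots,p_h$, define $\alpha^*$ by preserving Boolean connectives and setting
$$p_i^*=\mathsf X^{|z|+(i-1)d}v_1,\qquad(\mathsf X\alpha)^*=\mathsf X^\Lambda\alpha^*,\qquad(\alpha\,\mathsf U\,\beta)^*=(z\to\alpha^*)\,\mathsf U\,(z\wedge\beta^*).$$
Then $\alpha^*$ has polynomial size. It holds on a concatenation of codewords iff $\alpha$ holds on the decoded sequence.

Now let $K$ be in class 4, so that its traces include some $u\{v_0,v_1\}^\omega$. Take any HyperLTL instance $(K',\varphi')$, and use one proposition $p_i$ for each state of $K'$. A polynomial-size LTL formula $\mathrm{path}$ defines the initial paths of $K'$.

Relativize each quantifier of $\varphi'$ to traces satisfying $u\wedge\mathsf X^{|u|}(\mathrm{code}\wedge\mathrm{path}^*)$. In the body $\psi$, rewrite atoms as disjunctions of states. Then replace $\psi$ by $\mathsf X^{|u|}\psi^*$, reading $z$ on the first trace. The guards can be moved into the body without changing the prefix.

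The new sentence holds in $K$ iff $K'\models\varphi'$. So the known $k$-EXPSPACE and TOWER lower bounds [1, 3, 5] transfer to $K$. The general upper bounds [1, 2] match them.

### 3.5 EXPSPACE-hardness in class 3

We use the following theorem [10]. For every language in PSPACE there are a deterministic finite automaton $\mathcal B$, a polynomial $p$ and a polynomial-time letter-valued function $f$ such that $w$ is in the language iff $\mathcal B$ accepts $f(w,1)\cdots f(w,2^{p(|w|)})$.

Let $L\in\mathrm{EXPSPACE}$. By padding and reversing the indices,
$$w\in L\iff\mathcal B\text{ accepts }f(w,2^E)\,f(w,2^E-1)\cdots f(w,1).\tag{1}$$
Here $E\le2^{\mathrm{poly}(|w|)}$ is computable in polynomial time, and $f$ is computable in time $2^{\mathrm{poly}(|w|)}$.

Let $K$ be in class 3, and replace it by $K/{\sim}$. By Lemma 1 for paths, some state $s$ has two different cycles $v_0,v_1$ of the same length $d$, viewed as sequences of states. As there is no fork, they have the same label word $v$. By (†), some path from $s$ has a trace other than $v^\omega$.

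No two states are bisimilar, so each state is defined by a formula built from propositions, Boolean connectives and $\exists\pi.\mathsf X$ [11]. Formulas can therefore read the *states* of the most recently quantified path, and we use the code of §3.4 over the alphabet of states.

Choose $h$ polynomial in $|w|$ and large enough for the propositions needed below. Also make it large enough that the path just mentioned deviates from $v^\omega$ within its first $\Lambda$ positions. Call $\Lambda$ time units a *step*.

We define two constructs. Each is used at a time when the most recently quantified path is in $s$.

- **Markers.** $\mathrm{Mark}\,y.\theta$ stands for $\exists y.(\text{the trace of }y\text{ is not }v^\omega\wedge\theta)$, where $\theta$ is a Boolean combination of constructs. The guard is expressible, since a trace equals $v^\omega$ iff it begins with $v$ and has period $d$. Let $\mathrm{dev}(y)$ say that the next $\Lambda$ labels of $y$ differ from $v^{\Lambda/d}$. The *value* of $y$ is the number of steps until $\mathrm{dev}(y)$ holds. Every natural number is a possible initial value, because we can prefix the deviating path with cycles. The value falls by one per step until it reaches 0, and we never rely on it afterwards.

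- **Hidden propositions.** $\mathrm{Hid}(\alpha)$ stands for $\exists\pi.(\mathrm{code}\wedge\alpha^*)$. Here $\alpha$ is an LTL formula over $p_1,\dots,p_h$, formulas $\mathrm{dev}(y)$, and nested constructs. The translation $*$ leaves the last two kinds unchanged. The path $\pi$ is in $s$ at the start of every step, so nested constructs have their intended meaning there. Thus $\mathrm{Hid}(\alpha)$ says that $\alpha$, read step by step, holds for some valuation of the $p_i$. Nested constructs do not refer to these propositions.

**Residue tests.** Let markers $e,y$ have values $i,j$. Let $g$ be polynomial in $|w|$, and let $R$ be decidable in polynomial space. The statement
$$\exists q\in[1,2^g):\ R(w,\,q,\ i\bmod q,\ j\bmod q)\tag{2}$$
is expressed by a polynomial-size formula $\mathrm{Hid}(\alpha)$, as follows.

The hidden propositions hold $q$ and two counters modulo $q$. Each counter starts at 0 and is incremented until its marker first deviates. Once both have stopped, the propositions hold successive configurations of a machine for $R$, which must accept. Every update is a polynomial-size Boolean condition on consecutive valuations, as in [12].

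**Exponential-time tests.** Let $\ell_c$ be the $c$-th prime, and let $\Pi=\ell_1\cdots\ell_{E+1}>2^E$. Let $\Phi(w,\cdot)$ be a predicate on $[0,\Pi)$ decidable in time $2^{\mathrm{poly}(|w|)}$. We claim that $\Phi(w,i\bmod\Pi)$ is expressible in polynomial size, where $i$ is the value of $e$. The residue coding we use goes back to [13].

Consider the bits $[i\equiv a\bmod \ell_c]$ for $c\le E+1$ and $a<\ell_c$. From these bits, an exponential-time algorithm recovers $i\bmod\Pi$ and evaluates $\Phi$. The Cook–Levin construction gives an exponential-size 3-CNF whose variables $X_1,X_2,\dots$ include these input bits. It is satisfiable with the given input bits iff the algorithm accepts. Its clauses can be listed in space polynomial in $|w|$.

A number $j$ encodes the assignment $X_c=[\ell_c\text{ divides }j]$, and every assignment is encoded by some $j$. We require that each clause is satisfied and that each input variable has the correct value for $i$.

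Each single requirement depends only on $i$ and $j$ modulo at most three primes. These primes have polynomial bit length and are computable in polynomial space. Let $R(w,q,a,b)$ say that some requirement, all of whose primes divide $q$, fails when $i\equiv a$ and $j\equiv b\pmod q$. Then $R$ is decidable in polynomial space. For a suitable polynomial $g$, statement (2) holds iff some requirement fails. So $\mathrm{Mark}\,y.\neg(2)$ expresses $\Phi(w,i\bmod\Pi)$, proving the claim.

**The reduction.** By the claim, we can express the predicate $\mathrm{top}$, meaning $i\bmod\Pi=2^E$. We can also express $f(w,i\bmod\Pi)=b$ for each letter $b$, extending $f$ by a default letter where necessary.

The final sentence follows a path to $s$ and there asserts
$$\mathrm{Mark}\,e.\ \mathrm{Hid}\big(\mathrm{top}\wedge\mathsf X(\neg\mathrm{top}\ \mathsf U\ \mathrm{dev}(e))\wedge\mathrm{accept}\big).$$
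The formula $\mathrm{accept}$ says that the hidden propositions hold the run of $\mathcal B$ on the successive letters $f(w,i\bmod\Pi)$, and that this run is in an accepting state when $\mathrm{dev}(e)$ first holds.

The first two conjuncts say that the initial value of $e$ is the least positive number congruent to $2^E$ modulo $\Pi$, namely $2^E$. By (1), the sentence holds iff $w\in L$. It is constructible in polynomial time. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Upper bounds

We use the automata construction of [2] and keep track of its size. Nondeterministic space is closed under complement, so assume that the innermost block is existential. That block, together with the body, is recognized by a Büchi automaton with $N=O(n^r)$ states. Each of the other $k$ blocks costs one complementation and a product with a fixed power of $K$.

In the rank-based complement of an $N$-state automaton [14], states have $O(N\log N)$ bits, and transitions can be tested in that much space. Each further complementation turns $b$-bit states into $2^{O(b)}$-bit states. We generate all automata on demand. The final nonemptiness test stores a constant number of states, so it uses nondeterministic space $\exp_{k-1}(O(n^r\log n))$.

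A weak body has a deterministic co-Büchi automaton, so the first automaton is then nondeterministic co-Büchi. The breakpoint construction [15] gives a Büchi automaton for its complement with $O(N)$-bit states. This removes the logarithm.

### 4.2 Games that compress memory

For the lower bounds, one player reports what a machine reads from memory and the other looks for a false report. Using a quantifier to expose errors in a computation goes back to [13, 16, 17]. We need a version that loses only constant factors.

We use two kinds of storage device.

- A *counter* holds an integer, initially 0. A step observes whether it is zero and adds $-1$, $0$ or $1$. Its *extent* is its absolute value.
- An *$m$-array* has cells indexed by $\mathbb Z$, with values in $\{0,\dots,m-1\}$, and a head initially at 0. A step observes whether the scanned value is $0$ and whether it is $m-1$. It adds $\delta\in\{-1,0,1\}$ without leaving the range, and moves the head by $\mu\in\{-1,0,1\}$. Its *extent* is the absolute head position. The initial content is arbitrary.

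A *tape* is a 2-array.

A *referee* is a finite deterministic control with one device. Each control state is owned by player $\exists$ or player $\forall$. Some states, including the initial one, are *ready*. Exactly the steps from ready states consume input letters. The referee halts when it is ready and the input is exhausted, and the owner of its state wins. It is *real-time* if all its states are ready.

A *$j$-move game* consists of a referee, finite alphabets $\Sigma_1,\dots,\Sigma_j$, a surjection $\Sigma_1\to\{0,1,\#,\epsilon\}$, and a choice of first player. Here $\epsilon$ is the empty word. On input $w\in\{0,1\}^\ell$, the first player picks $x_1\in\Sigma_1^*$ whose image is $w\#$. We say that $x_1$ *spells* $w\#$. The players then alternately pick words $x_i\in\Sigma_i^{|x_1|}$. The referee reads $x_1,\dots,x_j$ in parallel.

The game *decides $D$ within $B(\ell)$* if $\exists$ has a winning strategy for every $w\in D$ and $\forall$ has one for every $w\notin D$, subject to the following condition. The strategy must win, and keep the extent at most $B(\ell)$, against every opponent and for every initial content. The capacity $m$ may depend on $\ell$, but the control does not.

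Arbitrary initial content is harmless when real time is not required. The referee groups cells into frames of constant size, initializes each frame on first entry, and flags the outermost initialized frames.

**Lemma 5.** *Let $S(\ell)\ge\ell$, and let $D$ and its complement be in $\mathrm{NSPACE}(S)$. For either first player, a one-move tape game decides $D$ within $O(S)$.*

*Proof.* The first player spells $w\#$ and then lists the choices of a nondeterministic machine. This machine accepts $D$ if the player is $\exists$, and the complement otherwise. The referee stores $w$ and simulates one machine step per subsequent letter. The first player wins iff the simulation accepts. ∎

**Lemma 6.** *A game deciding $D$ within $B$ can be made real-time without changing its device, bound, number of moves or first player.*

*Proof.* Add to $\Sigma_1$ a pause letter with image $\epsilon$. On a pause, the new referee performs a pending internal step, or idles if there is none. The first player loses if another letter arrives, or the input ends, while an internal step is pending. The other words are ignored at pauses.

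Suppose the first player wins the old game. After the prescribed first move there are finitely many plays and finitely many relevant initial contents. So sufficiently many pauses after each letter work for all of them.

If the opponent wins the old game, that player deletes the pauses and follows the old strategy. The new run simulates a prefix of the old one, and the opponent wins whether or not the simulation finishes. ∎

Consider a real-time array referee and a sequence of *claims* $a_t$ about the scanned values. Running the control on these claims determines head moves $\mu_t$ and written values $b_t=a_t+\delta_t$. An *error* is a pair $t<t'$ of consecutive visits to one cell with $a_{t'}\ne b_t$. Take the first claim about each cell as its initial value. Induction on time then gives:

> (‡) A claimed run without errors is a true run for some initial content. Otherwise, for the error with least $t'$, the head positions up to time $t'$ are those of a true run.

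**Lemma 7.** *If a $j$-move tape game decides $D$ within $B$, then a real-time $(j+1)$-move counter game with the same first player decides $D$ within $2B$. Hence a $(j+1)$-move tape game with that first player decides $D$ within $O(\log(B+2))$.*

*Proof.* Make the game real-time. The player of move $j$, the *reporter*, also supplies the claims, and the control runs on them. In the new last move, the opponent may mark a time $t$. Only the first mark counts.

At the mark, the referee remembers $b_t$ and starts summing head moves in its counter. When the sum is next zero, it compares the current claim with $b_t$ and stops counting. A mismatch makes the reporter lose. Otherwise the simulated control determines the winner.

If the reporter wins the old game, that player supplies the true claims for the all-zero initial content. There is no mismatch, and the counter stays within $2B$. If the opponent wins the old game, that player marks the start of the first error, or marks nothing if there is none. By (‡), this wins within $2B$.

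For the last statement, store the counter in binary. ∎

**Lemma 8.** *Let $\lambda=\lambda(\ell)\ge1$ and $m=2^{\lambda+1}$. A tape game deciding $D$ within $O(B\lambda)$ yields an $m$-array game, with the same moves, deciding $D$ within $O(B)$.*

*Proof.* A frame of constantly many array cells represents $\lambda$ tape cells by two stacks. One holds those bits of the frame that lie left of the tape head, and the other holds the rest.

A stack $d_1\cdots d_i$, with top $d_i$, is stored as the number with binary expansion $1d_1\cdots d_i$, which is less than $m$. Stack operations are performed by doubling and halving with a scratch cell, as in Minsky's simulation [18]. Moving the tape head transfers a bit between stacks, changing frame at the boundaries.

To initialize a frame, set one stack to $1$ and increment the other to $m-1$. This represents $\lambda$ ones, and the control need not know $\lambda$. The all-ones tape is a permitted initial content. ∎

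### 4.3 Checking large cells with one counter

The next lemma produces the logarithmic factor. A counter of range $O(B+m)$ cannot hold an address and a cell value at once. With a Büchi condition, it suffices to hold them in turn. Cell values then play the role that ranks play in [8, 14].

Fix a real-time $k$-move $m$-array game whose last move belongs to $\forall$. In its *repeated version*, the players choose infinite words, called tracks $1,\dots,k$, in the same order as before.

Track 1 divides time into *rounds* of $m+1$ positions: $m-1$ *unary* positions, a *step* position and a *closing* position. It shows the kind of each position. For each round it also shows a letter of $\Sigma_1$ and a flag saying whether the round ends a *session*. Track 1 must be *legal*: it consists of infinitely many sessions, each spelling $w\#$.

Track $i\ge2$ carries letters of $\Sigma_i$, which are read at step positions. Track $k$ also carries one bit per position. The claim $a_t$ of round $t$ is the number of ones at its unary positions. Each session therefore describes a play of the finite game, together with claims.

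A *counter automaton* is a nondeterministic Büchi automaton with a counter, making one counter step per letter. A run is *$N$-bounded* if its counter stays in $[-N,N]$. It is *bounded* if it is $N$-bounded for some $N$.

**Lemma 9.** *Suppose the game decides $D$ within $B$, and put $N=\max(2B,m)$. There is a counter automaton $\mathcal C$, independent of $w$ and $m$, with the following properties in the repeated game.*

- *If $w\in D$, player $\exists$ can ensure that $\mathcal C$ has an $N$-bounded accepting run.*
- *If $w\notin D$, player $\forall$ can ensure that $\mathcal C$ has no bounded accepting run.*

*Proof.* The automaton simulates the referee's control on the claims, restarting at each session. This needs no counter: $a_t=0$ iff all unary bits are 0, and $a_t=m-1$ iff all are 1. If a session ends in a state owned by $\exists$, the automaton may enter an accepting sink that leaves the counter unchanged.

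In addition, $\mathcal C$ chooses a sign $\sigma\in\{-1,1\}$ once and for all. It begins with a nonaccepting *loading* phase, in which it adds 1 per round, and it never returns to this phase. Afterwards it repeatedly chooses one of three actions.

- **Idle** for a round.
- **Shift:** spend one round adding $\sigma$ to the counter and visiting an accepting state.
- **Ride**, starting in round $t$:
  1. Subtract $b_t$, by subtracting 1 for each unary one and $\delta_t$ at the step position.
  2. At the closing position, require the counter to be zero, and add $\mu_t$.
  3. At the start of each later round $t'$, test the counter. If it is nonzero, add $\mu_{t'}$ at the closing position and continue. If it is zero, add $a_{t'}$ during the unary positions and end the ride with this round.

A ride may not continue into the next session. Only shifts and the sink are accepting.

During a ride, the counter tracks the offset of the head from the cell scanned in round $t$. So a completed ride starts with counter value $b_t$, ends at the next visit $t'$ to that cell, and leaves the value $a_{t'}$.

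Suppose $w\notin D$. Player $\forall$ follows the winning strategy in each session and supplies true claims. The sink is then unreachable, and every completed ride preserves the counter. An accepting run must shift infinitely often, always in the same direction, so it is unbounded.

Suppose $w\in D$. Player $\exists$ follows the winning strategy in each session. If some session has no error, then by (‡) it ends in a state owned by $\exists$. The automaton idles until then and accepts.

Otherwise every session has a first error $(t,t')$. Some pair $(b,a)$ with $b\ne a$ equals $(b_t,a_{t'})$ in infinitely many sessions. Choose $\sigma=\operatorname{sign}(b-a)$ and load $b$. Then repeat the following forever:

1. Idle until round $t$ of a later such session.
2. Ride, which changes the counter from $b$ to $a$.
3. Shift $|b-a|$ times, which restores $b$.

This run is accepting. By (‡), the head offsets during its rides are at most $2B$ in absolute value, so the run is $N$-bounded. ∎

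### 4.4 Encoding in HyperLTL

Assume that the innermost block of $Q$ is $\exists\rho_1\cdots\exists\rho_r$. Select one variable $\pi_i$ from each earlier block $i=1,\dots,k$. The remaining variables will be unused.

Given $d\ge1$, the structure $K_w$ has a root with edges to the entry states of three disjoint components. Labels identify the component.

- **Input** generates track 1. A state stores the position in the round, the current track letter, and the length of the prefix of $w\#$ spelled in this session. A round may be flagged only once all of $w\#$ has been spelled. There are $O(\ell m)$ states. The legal tracks are exactly the traces of this component with infinitely many flags.
- **Free** is the complete graph on tuples of letters for tracks $2,\dots,k$, and all its states are entry states. For $i\ge2$ we read track $i$ from $\pi_i$, using a default letter outside this component. So every trace determines such a track, and all tracks occur.
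- **Digit** has states $(z,c,\tau)$, where $z\in[-d,d]$, $c\in\{-1,0,1\}$ and $\tau$ is a transition of $\mathcal C$. Write $z+c=z'+(2d+1)c'$ with $z'\in[-d,d]$. The successors are all states with first entry $z'$, and the entry states are those with $z=0$. The label shows $c$, $c'$, $\tau$ and whether $z=0$.

The set of propositions does not depend on $w$. Let $\mathrm{run}$ be a fixed safety formula asserting the following.

1. All $\rho_i$ lie in Digit.
2. The transitions shown on $\rho_1$ start in the initial control state of $\mathcal C$, are consecutive, and read the $k$ tracks.
3. The incoming carry $c$ on $\rho_1$ is the transition's counter update. The incoming carry on $\rho_{i+1}$ is the outgoing carry $c'$ on $\rho_i$. The outgoing carry on $\rho_r$ is 0.
4. The transition observes zero iff all $r$ digits are zero.

The digits represent the counter as $\sum_i z_i(2d+1)^{i-1}$. So the solutions of $\mathrm{run}$ describe exactly the $N'$-bounded runs of $\mathcal C$, where $N'=((2d+1)^r-1)/2$. Define
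$$\varphi\;=\;Q.\ \mathsf X\Big(\big(\mathrm{Input}_{\pi_1}\wedge\mathsf{GF}\,\mathrm{flag}_{\pi_1}\big)\circ\big(\mathrm{run}\wedge\mathsf{GF}\,\mathrm{acc}_{\rho_1}\big)\Big).\tag{3}$$
Here $\mathrm{acc}$ marks transitions into accepting states. The connective $\circ$ is $\wedge$ if $\pi_1$ is existential and $\to$ otherwise. If $N'\ge N$, Lemma 9 gives
$$K_w\models\varphi\iff w\in D.\tag{4}$$

### 4.5 Completing the lower bounds

Put $\lambda=\lceil\log_2(\ell+2)\rceil$ and $S(\ell)=\exp_{k-1}(\ell^{2r}\lambda)$. Let $D\in\mathrm{NSPACE}(S)$. Its complement is in the same class.

Apply Lemma 5, choosing the first player so that move $k$ will belong to $\forall$. Applying Lemma 7 exactly $k-1$ times gives a $k$-move tape game deciding $D$ within $O(\ell^{2r}\lambda)$. Lemmas 8 and 6 turn it into a real-time $m$-array game with $m=O(\ell)$ and bound $O(\ell^{2r})$.

In Lemma 9 we then have $N=O(\ell^{2r})$, so $d=O(\ell^2)$ suffices. Thus (4) holds for a fixed sentence $\varphi$ and structures $K_w$ with $O(\ell^2)$ states, computable from $w$ in logarithmic space. If the innermost block of $Q$ is universal, apply this construction to the dual prefix and the complement of $D$, and negate the sentence.

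It remains to choose $D$. Consider nondeterministic machines $M$ with one binary work tape. Let $D$ consist of the words $w=0^i1\langle M\rangle$ such that $M$ has no accepting computation on $w$ using at most $S(|w|)$ work cells. Universal simulation puts the complement of $D$, and hence $D$, in $\mathrm{NSPACE}(S)$.

Suppose $M$ accepts $D$, and let $w=0^i1\langle M\rangle$. If $w\notin D$, then $M$ accepts $w$, a contradiction. So $w\in D$, and every accepting computation of $M$ on $w$ uses more than $S(|w|)$ cells. Such a word exists at every sufficiently large length.

Compose any model checker for $\varphi$ with $w\mapsto K_w$. This gives a machine $M$ for $D$, in which space $f$ for the checker becomes space $O(f+\log\ell)$. So for every large $\ell$, the checker needs space $\Omega(S(\ell))$ on some model with $O(\ell^2)$ states. Taking $\ell=\Theta(\sqrt n)$ gives $\exp_{k-1}(\Omega(n^r\log n))$, which proves part 2.

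For weak bodies, use $S(\ell)=\exp_{k-1}(\ell^{2r})$. As before, we obtain a $k$-move tape game with bound $O(\ell^{2r})$. One more application of Lemma 7 gives a real-time $(k+1)$-move counter game with bound $O(\ell^{2r})$, whose last move belongs to $\exists$.

Encode its first $k$ moves by tracks, using rounds with $m=2$. Let $\mathcal C$ guess the last move and simulate the referee on the first session, one step per round. If $\exists$ wins, it enters a sink, which is its only accepting state.

Only the first session now matters, so replace both occurrences of $\mathsf{GF}$ in (3) by $\mathsf F$. The body becomes weak and (4) still holds. The same diagonal argument gives the bound $\exp_{k-1}(\Omega(n^r))$. This completes the proof of Theorem B. ∎

*Proof of Corollary C.* The upper bound follows from [14], as in §4.1. For the lower bound, take the hard sentence $\forall\pi\exists\rho.\psi$ from Theorem B. It holds in $K$ iff the traces of $K$ are included in the language of the Büchi automaton for $\exists\rho.\psi$. Both automata have $O(n)$ states over a fixed alphabet and are computable in logarithmic space. ∎

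## References

1. M. Clarkson, B. Finkbeiner, M. Koleini, K. Micinski, M. Rabe, C. Sánchez. Temporal logics for hyperproperties. POST 2014. arXiv:1401.4492.
2. B. Finkbeiner, M. Rabe, C. Sánchez. Algorithms for model checking HyperLTL and HyperCTL\*. CAV 2015.
3. M. Rabe. *A Temporal Logic Approach to Information-Flow Control.* PhD thesis, Saarland University, 2016.
4. L. Bozzelli, B. Maubert, S. Pinchinat. Unifying hyper and epistemic temporal logics. FoSSaCS 2015. arXiv:1409.2711.
5. C. Mascle, M. Zimmermann. The keys to decidable HyperLTL satisfiability: small models or very simple formulas. CSL 2020. arXiv:1907.05070.
6. B. Bonakdarpour, B. Finkbeiner. The complexity of monitoring hyperproperties. CSF 2018. arXiv:2101.07847.
7. L. Kuhtz, B. Finkbeiner. Weak Kripke structures and LTL. CONCUR 2011.
8. M. Michel. Complementation is more difficult with automata on infinite words. CNET, 1988. Q. Yan. Lower bounds for complementation of ω-automata via the full automata technique. *LMCS* 4(1), 2008.
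9. J. Ferrante, C. Rackoff. *The Computational Complexity of Logical Theories.* Springer, 1979.
10. J.-Y. Cai, M. Furst. PSPACE survives constant-width bottlenecks. *IJFCS* 2, 1991. U. Hertrampf, C. Lautemann, T. Schwentick, H. Vollmer, K. Wagner. On the power of polynomial time bit-reductions. Structure in Complexity Theory, 1993.
11. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *JACM* 32, 1985.
12. A. P. Sistla, E. Clarke. The complexity of propositional linear temporal logics. *JACM* 32, 1985.
13. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.
14. O. Kupferman, M. Vardi. Weak alternating automata are not that weak. *ACM TOCL* 2, 2001.
15. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *TCS* 32, 1984.
16. A. P. Sistla, M. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *TCS* 49, 1987.
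17. G. Peterson, J. Reif. Multiple-person alternation. FOCS 1979.
18. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
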